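# Deterministic broadcast over unreliable symmetric links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic broadcast in radio networks where, in every step, an adversary may add links to an unknown graph of reliable links. For undirected networks the best bounds, from 2010, are $\Omega(n\log n)$ and $O(n^{3/2}\sqrt{\log n})$. They leave open whether such networks are as hard as directed ones, which need $\Omega(n^{3/2})$ steps. We show that they are not, by giving a protocol which takes $O(n^{1.493})$ steps. It uses neither collision detection nor spontaneous transmissions. We also show that this gain requires the reliable graph to be both undirected and connected. If either assumption is dropped, the complexity is exactly $\Theta(n\cdot\min\{D,\sqrt n\})$, where $D$ is the eccentricity of the source.

## 1. Introduction

The links of a wireless network vary in quality. Some deliver almost every message, while others come and go as conditions change. A link of the second kind cannot be relied upon, but neither can it be ignored, since a signal which unexpectedly reaches a station may destroy another one.

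The *dual graph model* of Kuhn, Lynch, Newport, Oshman and Richa [11] describes this situation. There are $n$ nodes and a connected graph of reliable links, which the nodes do not know. In each step an adversary chooses which further links are present. The basic task is *broadcast*: a message held by one node must be delivered to all the others.

Broadcast can be performed deterministically in $O(n^{3/2}\sqrt{\log n})$ steps [11]. For directed networks this is close to the $\Omega(n^{3/2})$ lower bound of Clementi, Monti and Silvestri [5]. For undirected networks, however, the best lower bound is $\Omega(n\log n)$ [11], and no faster protocol was known. Symmetric links allow a receiver to answer a sender, but it is not clear that this helps. An answer may arrive over a link which then disappears, and it does not tell the sender whether its other neighbours heard anything.

The main result of this paper is that symmetry helps by a polynomial factor. We give a deterministic protocol for undirected dual graphs which takes $\tilde O(n^{106/71})=O(n^{1.493})$ steps, where $\tilde O$ hides powers of $\log n$.

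The protocol rests on two observations. First, a node which knows that many others have heard of it can choose a time slot with few competitors, without any agreement or leader. Second, most nodes which fail to obtain such acknowledgements depend on a few reliable neighbours whose transmissions are being jammed. These neighbours can be singled out, because they know many nodes which do not know them.

Connectivity is essential. Suppose that the reliable graph may be disconnected, and only the component of the source has to be informed. We prove that broadcast then takes $\Theta(n\cdot\min\{D,\sqrt n\})$ steps, even in undirected networks. The same tight bound holds for directed dual graphs.

As far as we know, this is the first separation between deterministic broadcast in directed and in undirected dual graphs. We do not determine the exact complexity of the connected undirected case.

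The paper is organised as follows. Section 2 defines the model and gives a first protocol. Section 3 develops the acknowledgement mechanism. Section 4 contains the main protocol, its analysis and the lower bound. Section 5 applies these results to directed and to dynamic networks, and Section 6 discusses related work. Some combinatorial proofs are deferred to the Appendix.

## 2. The model

### 2.1 Networks and executions

The nodes are labelled $1,\dots,n$, and each knows $n$ and its own label. The reliable links form a graph $G$, which is undirected unless stated otherwise.

Time is divided into steps, and in each step a node either transmits or listens. The adversary chooses a graph $G_t\supseteq G$ for step $t$. A listener receives a message if exactly one of its neighbours in $G_t$ transmits, and otherwise hears nothing. A transmitter hears nothing.

Initially only the source is *informed*. Any other node stays silent until it first receives a message, and is informed from then on. Messages may carry arbitrary data, in particular the source message and the current time. Broadcast is complete when all nodes reachable from the source in $G$ are informed. We write $D$ for the greatest distance in $G$ from the source to such a node.

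Our protocols interleave a constant number of *channels*. A *tick* consists of one step of each channel, and a node acts on what it has heard from the next tick onwards. When discussing these protocols we measure time in ticks. The source is informed at time $0$.

### 2.2 Lone transmissions

A node *transmits alone* if no other node in the network transmits in the same step. Its message then reaches all its neighbours in $G$. Hence **once every informed node has transmitted alone, broadcast is complete**.

The simplest way to arrange this is *round robin*: an informed node $v$ transmits at the ticks congruent to $v$ modulo $n$. When few nodes compete there is a faster way.

**Lemma 2.1 (Selectors [8]).** Let $k\ge2$ and $e_k=\lceil\log n/\log k\rceil$. There is a schedule of length $\sigma(k)\le4k^2e_k^2$ such that, if at most $k$ nodes run it together, each of them transmits alone.

*Proof.* See the Appendix. ∎

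We call this schedule the *$k$-selector*. Its quadratic length is explained by the following standard fact, a form of Bassalygo's bound for superimposed codes; see [6].

**Lemma 2.2 (Covering).** Let $U$ be a set of more than $t$ nodes, each transmitting in a given subset of $t$ steps, and let $k\ge1$. There are a node $z\in U$ and at most $k+t/k$ other nodes of $U$ such that, whenever $z$ transmits, one of these other nodes also transmits.

*Proof.* See the Appendix. ∎

**Example 2.3.** Take $t\approx n/4$ and $k\approx\sqrt n$. If schedules are fixed in advance, then $O(\sqrt n)$ nodes can keep one node from transmitting alone for $\Omega(n)$ steps. There are enough nodes to repeat this $\Omega(\sqrt n)$ times. To beat $n^{3/2}$, a protocol must therefore make the covering nodes change their behaviour.

### 2.3 A first protocol

**Definition 2.4.** A time $t$ is *$R$-quiet* if, for every integer $x\ge1$, at most $x/R$ nodes become informed during $(t-x,t]$.

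**Lemma 2.5.** For every integer $R\ge1$, every execution has an $R$-quiet time in $[0,nR]$.

*Proof.* Let $N(t)$ be the number of nodes informed by time $t$, and put $\varphi(t)=t-RN(t)$. Then $\varphi(nR)\ge0$, while $\varphi(t)<0$ for $t<0$. So the maximum of $\varphi$ over the integers $t\le nR$ is attained at some $t\ge0$. The inequalities $\varphi(t)\ge\varphi(t-x)$ say that this $t$ is $R$-quiet. ∎

**Lemma 2.6 (Recent nodes).** There is a constant $c\ge8$ with the following property. Let $\kappa\ge n^{1/4}$ and $R\ge c\kappa$ be powers of two. Then there is a one-channel schedule such that, by any $R$-quiet time $t$, every node informed during $(t-\kappa R/2,t]$ has transmitted alone.

*Proof.* See the Appendix. ∎

**Proposition 2.7.** For every reliable graph, directed or not, broadcast can be completed deterministically in $O(n\cdot\min\{D,\sqrt n\})$ steps.

*Proof.* Let $\kappa$ be the least power of two with $\kappa\ge\sqrt n$, and $R$ the least power of two with $R\ge c\kappa$. Run round robin on one channel and the schedule of Lemma 2.6 on another.

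Round robin completes broadcast in $nD$ ticks. Now take an $R$-quiet time $t\le nR=O(n^{3/2})$. The nodes informed by time $t-n$ have transmitted alone in round robin. The other informed nodes have done so by Lemma 2.6, since $\kappa R/2\ge n$. ∎

## 3. Gossip and acknowledgements

Let $L=\lceil\log_2n\rceil$ and $q=\lceil n^{2/71}\rceil$. We use the parameters

$$K=q^{18},\qquad g=q^{12},\qquad d=q^{15},\qquad\theta=6q^{16},\qquad\Lambda=32K,$$

$$B=6KL,\qquad\tau=B/q,\qquad p=B/q^4,\qquad\rho=B/q^{16},\qquad J=2(L+1)q^3 .$$

Informally, $K$ bounds the number of nodes informed in the last $10n$ ticks, and $g$ is the number of acknowledgements which a node tries to collect. Throughout, $n$ is sufficiently large.

### 3.1 Sessions

For every integer multiple $a$ of $n$ there is a *session*, which occupies the ticks $(a,a+10n]$. We allow $a<0$; nothing is transmitted before tick $1$. The *members* of the session are the nodes informed after time $a$. Each session has its own *gossip channel* and *control channel*. At most ten sessions are in progress at once, so twenty channels suffice.

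Each member $v$ keeps a *state* for the session, consisting of:

- a set $S(v)$ of labels, initially $\{v\}$;
- a set of pairs $(y,x)$, read as "$y$ has heard of $x$";
- a set of *tokens*, which are used in Section 4.

Every message, on every channel, carries the whole state of its sender. A member which receives a state adds all of it to its own. Moreover, whenever a label $x$ enters $S(v)$, node $v$ adds the pair $(v,x)$. Non-members ignore the states of the session.

The gossip channel is divided into at most $n$ *rounds* of $16K$ ticks. In round $r$, a member $v$ which is already informed transmits at tick $h(v,r)$ of the round. Here $h:\{1,\dots,n\}^2\to\{1,\dots,16K\}$ is a fixed function.

Let $P$ be a set of nodes. We say that $v\in P$ *clashes* in round $r$ if $h(v,r)=h(y,r)$ for some other $y\in P$. The *weight* $w_P(v)$ is one more than the greatest number of consecutive rounds in $\{1,\dots,n\}$ in which $v$ clashes.

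**Lemma 3.1 (Total weight).** The function $h$ can be chosen so that $\sum_{v\in P}w_P(v)\le B$ whenever $|P|\le K$.

*Proof.* See the Appendix. ∎

For the rest of this section, fix a session $a$ and a time $t^*$ in it. Let $P$ be the set of nodes informed during $(a,t^*]$, and **assume that $|P|\le K$**. Up to time $t^*$, only nodes of $P$ use the channels of the session, and only their labels occur in its states. We write $w$ for $w_P$. The weight of a subset of $P$ is the sum of the weights of its elements.

**Lemma 3.2 (Propagation).** Let $C\subseteq P$ be connected in $G$ and have weight at most $W$. Suppose that $v\in C$ is informed by time $s$, and that $s+\Lambda W\le t^*$. Then by time $s+\Lambda W$ every node in or adjacent to $C$ is informed. If such a node belongs to $P$, its state then includes the state which $v$ had at time $s$.

*Proof.* Any $\Lambda w(u)$ consecutive ticks of the session contain $w(u)$ complete rounds, and in one of them $u$ does not clash. So an informed node $u\in P$ transmits alone in any such period which ends by $t^*$. Apply this successively to the senders along a simple path from $v$ through $C$. ∎

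### 3.2 Witnesses

**Definition 3.3.** A node $y$ is a *witness* for $x$ if the state of $x$ contains the pair $(y,x)$. A member is *acknowledged* once it has at least $g$ witnesses.

**Lemma 3.4.** If $x$ and $x'$ have a common witness at some time, then at that time $x\in S(x')$ or $x'\in S(x)$.

*Proof.* Let $y$ be the witness, and suppose that $x$ entered $S(y)$ no later than $x'$. The pair $(y,x')$ was then created in a state containing the label $x$. States are passed on whole, so every state containing this pair contains $x$. ∎

**Proposition 3.5 (Roll call).** There is a procedure of length $\tilde O(q^{32})$ with the following property. Suppose that some members, all acknowledged when it starts, run it on the control channel, and that it ends by $t^*$. Then each of them transmits alone.

*Proof.* At the start, each participant $x$ looks for the least $r\le\rho$ such that $h(x,r)\ne h(y,r)$ for all $y\in S(x)\setminus\{x\}$. If there is one, $x$ takes the *colour* $(r,h(x,r))$. For each of the $16K\rho$ colours in turn, the participants of that colour run the $q^6$-selector. Finally the uncoloured participants run the $\theta$-selector. The total length is $16K\rho\,\sigma(q^6)+\sigma(\theta)=\tilde O(q^{32})$.

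If two participants have the same colour, then at the start neither held the label of the other. By Lemma 3.4 their sets of witnesses were disjoint. These sets lie in $P$, so each colour has at most $K/g=q^6$ participants.

An uncoloured participant clashes in all of the rounds $1,\dots,\rho$, so its weight exceeds $\rho$. There are at most $B/\rho\le\theta$ such nodes. Lemma 2.1 now applies to every selector in the procedure. ∎

**Example 3.6.** Consider a reliable path of $g$ members, all of small weight. By Lemma 3.2 they soon become witnesses for one another, whatever the adversary does. Every later roll call lets each of them transmit alone.

**Example 3.7.** Consider instead a large reliable star whose centre never transmits alone. The adversary can prevent the leaves from being acknowledged, although the centre hears most of them. It is not enough to give a private channel to the nodes which hear many others. Using unreliable links, the adversary can let the leaves of a second star hear the same messages as the first centre. But these leaves are in turn heard by the second centre, which therefore knows more than the first. Our protocol follows such chains to their end, and then releases the centres in reverse order.

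## 4. Symmetry and connectivity

In Sections 4.1 and 4.2 we prove the main theorem.

**Theorem 4.1.** There is a deterministic protocol which completes broadcast in $\tilde O(n^{106/71})$ steps whenever $G$ is undirected and connected.

In Section 4.3 we show that no such bound holds without connectivity.

### 4.1 The protocol

The control channel of session $a$ is divided into consecutive *runs* of equal length $T$. Consider a run which occupies the ticks $(t,t+T]$. Its *clients* are the nodes informed during $(a+3n,t]$, and its *latecomers* are those informed during $(t,t+\Lambda p]$. The run has four stages. Gossip continues throughout, including the pauses.

1. **Waiting.** Pause for $4\Lambda\tau$ ticks.

2. **Latecomers.** Do the following twice: the latecomers run the $\kappa$-selector, and then there is a pause of $2\Lambda p$ ticks. Here $\kappa$ is the least power of two with $\kappa\ge q^{35/2}$.

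3. **Ascent.** All clients join the set $A_0$. For $j=0,\dots,J-1$:
   - each $y\in A_j$ adds to its state a token $(t,j,y,S_j(y))$, where $S_j(y)$ is its label set on joining $A_j$;
   - there is a pause of $\Lambda p$ ticks;
   - a client $x$ joins $A_{j+1}$ if it holds at least $d$ tokens $(t,j,y,S_j(y))$ with $x\notin S_j(y)$.

4. **Descent.** For $j=J,J-1,\dots,0$, do the following twice:
   - the acknowledged clients run a roll call;
   - the nodes of $A_j$ which were unacknowledged when that roll call started run the $\theta$-selector;
   - there is a pause of $2\Lambda p$ ticks.

A client may belong to several of the sets $A_j$. We have $\Lambda p=\tilde O(q^{32})$ and $J=\tilde O(q^3)$, while $\Lambda\tau$ and $\sigma(\kappa)$ are $\tilde O(q^{35})$. Thus $T=\tilde O(q^{35})=\tilde O(n^{70/71})$. In particular $2\Lambda p<T\le n/2$.

Let $R$ be the least power of two such that

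$$R\ge\max\{c\kappa,\ 4T/\kappa,\ 10n/K\}.$$

Since $n\le q^{71/2}$, we have $R=\tilde O(q^{35/2})=\tilde O(n^{35/71})$.

The complete protocol lasts $nR$ ticks and uses 22 channels. Twenty serve the sessions, one runs round robin, and one runs the schedule of Lemma 2.6 with parameters $\kappa$ and $R$.

### 4.2 Correctness

Fix an execution, and let $t^*\in[0,nR]$ be an $R$-quiet time. We consider only the session $a$ with $a+9n\le t^*<a+10n$. Within it, we consider only the run $(t,t+T]$ with $t^*-2T<t\le t^*-T$. Note that $t>a+8n$.

By quietness, the set $P$ of nodes informed during $(a,t^*]$ has at most $10n/R\le K$ elements. So the results of Section 3 apply. Also by quietness, the run has at most $2T/R\le\kappa$ latecomers.

#### 4.2.1 Hubs

Let $Z=\{v\in P:w(v)>\tau\}$, so that $|Z|\le q$. A connected component of $G[P\setminus Z]$ is called *light* if it has fewer than $g$ nodes and weight at most $p$.

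**Lemma 4.2.** After Stage 1, all but at most $4q^{16}$ of the unacknowledged clients lie in light components.

*Proof.* At most $B/p=q^4$ components have weight greater than $p$. Those of them with fewer than $g$ nodes contain at most $gq^4=q^{16}$ nodes in total.

Now consider the components with at least $g$ nodes. By Lemma A.1 they can be covered by connected *pieces* of between $g$ and $3g$ nodes. Each piece has a root, and the pieces are disjoint once each is deprived of its root. So there are at most $q$ pieces whose non-root nodes weigh more than $\tau$ in total. These pieces contain at most $3gq\le3q^{16}$ nodes.

Every other piece has weight at most $2\tau$, because its root is not in $Z$. Let $x$ be a client in such a piece. By Lemma 3.2, every node $y$ of the piece holds the label $x$ by time $t+2\Lambda\tau$. By the same lemma, $x$ holds all the pairs $(y,x)$ by time $t+4\Lambda\tau$. So $x$ is acknowledged. ∎

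The next lemma is where the connectivity of $G$ is needed.

**Lemma 4.3.** Every light component which contains a client is adjacent to a node of $Z$ that is informed by time $t+\Lambda p$.

*Proof.* Let $C$ be the component and $x\in C$ a client. Since $G$ is connected and $|C|<g<n$, some $v\in C$ has a neighbour $z\notin C$. By Lemma 3.2 applied to $x$, node $z$ is informed by time $t+\Lambda p$.

Suppose that $z$ were informed by time $a+n$. Then round robin would inform $v$ by time $a+2n$. By Lemma 3.2, $x$ would be informed by time $a+2n+\Lambda p\le a+3n$, and so would not be a client.

Hence $z\in P$. As $C$ is a component of $G[P\setminus Z]$, it follows that $z\in Z$. ∎

For each such component choose one such node, and call it the *hub* of the component. The *dependants* of a hub $z$ are the clients in the light components whose hub is $z$.

**Lemma 4.4 (Two transmissions suffice).** Let $z$ be a hub with at least $g$ dependants, all informed by time $s$. Suppose that $z$ transmits alone at ticks $s_1>s+\Lambda p$ and $s_2>s_1+2\Lambda p$, where $s_2+\Lambda p\le t^*$. Then all its dependants are acknowledged by time $s_2+\Lambda p$.

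*Proof.* We apply Lemma 3.2 four times to the light components whose hub is $z$.

By time $s+\Lambda p$, node $z$ holds the labels of all its dependants. Its transmission at $s_1$ reaches each component, so every dependant holds all these labels by time $s_1+\Lambda p$. By time $s_1+2\Lambda p$, node $z$ holds the pair $(y,x)$ for all its dependants $x$ and $y$. After its transmission at $s_2$, these pairs reach every dependant by time $s_2+\Lambda p$. ∎

**Corollary 4.5.** If a hub is not a client and has at least $g$ dependants, then they are all acknowledged by the end of Stage 2.

*Proof.* By Lemma 4.3 the hub $z$ either is a latecomer or was informed by time $a+3n$.

A latecomer transmits alone in both repetitions of Stage 2, so Lemma 4.4 applies with $s=t$.

In the other case, $z$ transmits alone in round robin during $(a+3n,a+4n]$. Its dependants are therefore informed by time $s=a+4n+\Lambda p$. Round robin also provides lone transmissions at some $s_1\in(a+5n,a+6n]$ and at $s_2=s_1+n$. By Lemma 4.4 the dependants are acknowledged by time $a+8n<t$. ∎

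#### 4.2.2 Ascent and descent

We first show that the ascent dies out, because label sets grow quickly from level to level.

**Proposition 4.6.** $A_J=\emptyset$.

*Proof.* Regard $A_0,\dots,A_J$ as disjoint levels, by taking a separate copy of a node for each level which it joins. Every $x\in A_{j+1}$ holds $d$ tokens which justify its joining. Call their issuers in $A_j$ the *parents* of $x$, and define ancestors accordingly.

States are passed on whole. So a parent $y$ of $x\in A_{j+1}$ satisfies

$$y\in S_j(y)\subseteq S_{j+1}(x)\qquad\text{and}\qquad x\notin S_j(y).$$

Consequently, the label set of any proper ancestor of $x$ is contained in that of $x$, and omits $x$.

Let $\mu_j=\min_{y\in A_j}|S_j(y)|$. We claim that if $A_{j+L+1}\neq\emptyset$, then

$$\mu_{j+L+1}\ge\mu_j+d/2. \tag{1}$$

For $u$ at a level above $j$, let $C(u)$ be the set of its ancestors at level $j$. For $u$ at level $j$, let $C(u)=\{u\}$. In both cases $1\le|C(u)|\le2^L$.

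Start at any $x\in A_{j+L+1}$. As long as the current node $u$ is above level $j$ and has a parent $u'$ with $|C(u')|<|C(u)|/2$, move to $u'$. At most $L$ moves are possible, so we stop at a node $u$ above level $j$. This node is not at level $j+1$, for there $|C(u)|=d\ge3$ and another move would be possible.

Each of the $d$ parents $u'$ of $u$ satisfies $C(u')\subseteq C(u)$ and $|C(u')|\ge|C(u)|/2$. By averaging, some $y\in C(u)$ is a proper ancestor of at least $d/2$ of these parents. Their labels lie outside $S_j(y)$. The label set of $u$ contains both these labels and $S_j(y)$, and hence so does the label set of $x$. This proves (1).

If $A_J$ were non-empty, (1) would give $\mu_J\ge1+q^3d=K+1$. This is impossible, since all label sets are subsets of $P$. ∎

**Proposition 4.7.** For every $j$, at most $\theta$ nodes of $A_j$ are unacknowledged when iteration $j$ of the descent starts.

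*Proof.* We use downward induction. The case $j=J$ is Proposition 4.6.

Assume the statement for $j+1$. An acknowledged node stays acknowledged. So, by Proposition 3.5 and Lemma 2.1, the following nodes transmit alone in both repetitions of iteration $j+1$:

- every node of $A_{j+1}$;
- every client which was acknowledged by the end of the ascent.

Suppose that more than $\theta=6q^{16}$ nodes of $A_j$ are still unacknowledged after that iteration. By Lemma 4.2, more than $2q^{16}$ of them are dependants of hubs. There are at most $q$ hubs. So some hub $z$ has a set $Y$ of at least $2q^{15}\ge d+g$ dependants which belong to $A_j$ and are still unacknowledged. By Corollary 4.5, $z$ is a client.

By Lemma 3.2, at the end of iteration $j$ of the ascent, $z$ held the level-$j$ token of every $y\in Y$. There are two cases.

- At least $d$ of these tokens satisfy $z\notin S_j(y)$. Then $z$ joined $A_{j+1}$.
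- At least $g$ of them satisfy $z\in S_j(y)$. Each such token travelled together with the pair $(y,z)$, so $z$ was acknowledged.

In either case $z$ transmits alone in both repetitions of iteration $j+1$. Each repetition ends with a pause of $2\Lambda p$ ticks. By Lemma 4.4 with $s=t$, all of $Y$ is acknowledged by the end of that iteration. This is a contradiction. ∎

*Proof of Theorem 4.1.* We show that every node informed by time $t^*$ transmits alone during $(a,t^*]$.

- A node informed by time $a+3n$ does so in round robin.
- A node informed during $(a+3n,t]$ is a client, and so belongs to $A_0$. It transmits alone in iteration $0$ of the descent, by Propositions 3.5 and 4.7.
- A node informed during $(t,t^*]$ does so by Lemma 2.6, since $t^*-t<2T\le\kappa R/2$.

Hence the set of nodes informed by time $t^*$ is closed under taking neighbours in $G$, and so contains all nodes. The number of steps is at most $22nR=\tilde O(n^{106/71})$. ∎

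**Remark 4.8.** The proof uses only two facts about reception. A lone transmission reaches all reliable neighbours, and any message received was sent in the same step. So the theorem also holds if a collision may deliver one of the colliding messages.

### 4.3 Without connectivity

We now allow $G$ to be disconnected, while all links remain symmetric. Example 2.3 does not apply directly. A node $c$ can detect the transmissions of a reliable neighbour without hearing them, because they destroy a message which $c$ expects from another reliable neighbour. This is how Kowalski and Pelc [10] simulate collision detection in static networks. We defeat it by hiding the second neighbour among $\sqrt n$ candidates.

**Theorem 4.9.** For every deterministic protocol and every $D\ge4$ there is an undirected graph $G$, and an execution over $G$, in which broadcast takes $\Omega(n\cdot\min\{D,\sqrt n\})$ steps. The graph consists of isolated nodes and a path of length at most $D$ starting at the source.

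*Proof.* Let $k=\lceil\sqrt n\rceil$, $t_0=\lfloor n/4\rfloor$ and $m=\min\{\lfloor(D-1)/3\rfloor,\lfloor\sqrt n/10\rfloor\}$. The path will be

$$z_0,\ b_1,\ c_1,\ z_1,\ b_2,\ c_2,\ z_2,\ \dots,\ z_m,\ b_{m+1},$$

where $z_0$ is the source.

We construct the execution in $m$ phases. Phase $i$ begins with the first step in which $z_{i-1}$ transmits alone. If there is no such step, we end the path with an uninformed node $b_i$, and broadcast is never completed. Each phase will inform at most $3k$ nodes, so at most $n/3$ nodes are informed in all.

Consider phase $i$. Choose a set $H$ of $k$ uninformed nodes, and one further uninformed node $c$. Call these nodes, together with those already informed, *public*. Let $U$ be the set of all other nodes. Then $|U|>t_0$.

*A virtual execution.* Suppose that all nodes hear the lone transmission of $z_{i-1}$, and run the protocol for $t_0$ further steps under the following artificial rule. Let $Q_t$ be the set of nodes of $U$ which transmit in step $t$.

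- If exactly one public node transmits, then all listeners hear it, except that $c$ hears nothing when $Q_t\ne\emptyset$.
- Otherwise nobody hears anything.

Some $b\in H$ is the only public transmitter in at most $t_0/k$ of these steps. For each such step with $Q_t\neq\emptyset$, pick a node of $Q_t$. By Lemma 2.2, pick also a node $z\in U$ and at most $k+t_0/k$ other nodes of $U$ which cover its transmissions.

Let $F$ be the set of all picked nodes, including $z$. Then $|H\cup\{c\}\cup F|\le3k$. Put $b_i=b$, $c_i=c$ and $z_i=z$.

*The real execution.* In the first step of the phase, the adversary links $z_{i-1}$ to exactly the other public nodes and the nodes of $F$. We show by induction that, for the next $t_0$ steps, it can give every informed node the same history as in the virtual execution, while informing nobody else.

By the induction hypothesis, the transmitters in step $t$ are the public transmitters of the virtual execution and the nodes of $Q_t\cap F$. If at least two public nodes transmit, take $G_t$ to be the complete graph, so that nobody hears anything. Otherwise obtain $G_t$ from $G$ by adding the following links.

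1. If there is a public transmitter $v$, link it to every informed node other than $c$. If $Q_t=\emptyset$, link it to $c$ as well.
2. If $z$ transmits, then so does some other $y\in F$. Link both $y$ and $z$ to $c$ and to all uninformed nodes.
3. If $b$ transmits and $Q_t\ne\emptyset$, link $c$ to a node of $Q_t\cap F$.

Among the nodes of $F$, only $z$ has reliable links. They lead to $c$ and to the uninformed node $b_{i+1}$. We check the three kinds of listener.

- An informed listener other than $c$ has $v$ as its only transmitting neighbour if $v$ exists, and has none otherwise.
- If $Q_t=\emptyset$, the same holds for $c$. If $Q_t\neq\emptyset$, then $c$ has at least two transmitting neighbours when $b$ or $z$ transmits, and none otherwise.
- An uninformed node has at least two transmitting neighbours when $z$ transmits, and none otherwise.

This completes the induction.

After these $t_0$ steps, the adversary uses the complete graph whenever at least two nodes transmit, and $G$ otherwise, until $z$ transmits alone. No further node is informed in the meantime. The later nodes of the path are silent throughout the phase, so their choice does not affect it.

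Thus $b_{m+1}$ remains uninformed for at least $mt_0=\Omega(n\cdot\min\{D,\sqrt n\})$ steps. ∎

## 5. Applications

We first record the cases in which the complexity is now known exactly.

**Corollary 5.1.** For $D\ge5$, deterministic broadcast in networks of eccentricity at most $D$ takes $\Theta(n\cdot\min\{D,\sqrt n\})$ steps in each of the following settings:

1. $G$ is undirected, but need not be connected;
2. $G$ is directed, and every node is reachable from the source.

*Proof.* The upper bound is Proposition 2.7. The lower bound in the first setting is Theorem 4.9.

For the second, apply Theorem 4.9 with $D-1$. Replace each edge by two arcs, and add arcs from the last node of the path to all other nodes. This node is silent until it is informed, so the execution is unaffected up to that time. ∎

In particular, round robin is optimal in both settings when $D\le\sqrt n$. Together with Theorem 4.1, the second case gives the separation between directed and undirected dual graphs.

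Our protocol does not actually need any link to be permanently reliable. A sequence of undirected graphs is *$M$-interval connected* if any $M$ consecutive graphs have a common connected spanning subgraph [12].

**Corollary 5.2.** In every $220n$-interval connected radio network, deterministic broadcast can be completed in $O(n^{1.493})$ steps.

*Proof.* Run the protocol of Section 4.1, and choose $t^*$ and $a$ as in Section 4.2. Neither the protocol nor this choice refers to $G$. The ticks $(a,t^*]$ comprise fewer than $220n$ steps, so some connected spanning graph is present in all of them. Take this graph as $G$. The analysis uses $G$ only to deliver transmissions made during $(a,t^*]$, so it applies unchanged. ∎

The stability required here is optimal up to a constant factor. Ahmadi et al. [1, Theorem 1.3] show that broadcast is impossible for $M<n-1$ against an adversary who knows the current transmitters, as the adversary of a deterministic protocol does.

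## 6. Conclusions and related work

We have shown that symmetric links make deterministic broadcast in dual graphs polynomially faster, and that this gain depends on the reliable graph being connected.

The complexity of the connected undirected case remains between $\Omega(n\log n)$ and $O(n^{1.493})$, and we do not claim that our exponent is optimal. The protocol also uses messages of polynomial size, and the function $h$ is obtained by a probabilistic argument. Whether short messages suffice for a polynomial gain is open.

We now compare our results with earlier work, beginning with static networks of unknown topology. For directed networks, Chlebus, Gąsieniec, Östlin and Robson [2] gave an $O(n^{3/2})$ protocol. Czumaj and Davies [3] later reached $O(n\log D\log\log D)$, close to the $\Omega(n\log D)$ lower bound of Clementi, Monti and Silvestri [4]. For undirected networks, Kowalski and Pelc [10] obtain $O(n\log n)$ by passing a token and simulating collision detection. Both devices require links which keep working once they have been used.

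Clementi, Monti and Silvestri [5] study broadcast under dynamic faults, where the aim is to inform the nodes reachable in the fault-free part of a directed network. They prove an $\Omega(Dn)$ bound for oblivious protocols, and for adaptive protocols when $D=\Theta(\sqrt n)$. Theorem 4.9 extends the adaptive bound to undirected networks. The additional ingredient is the hidden choice of the neighbour $b$.

The closest work is that of Kuhn et al. [11]. Besides the deterministic bounds quoted in the Introduction, they give a randomised protocol which takes $O(n\log^2n)$ steps. Their deterministic protocol interleaves selectors of geometrically increasing sizes. Lemma 2.6 and Proposition 2.7 refine that scheme, using the codes of Kautz and Singleton [8] to remove the logarithmic factor. Lemma 3.1 is a variant of the counting argument of Komlós and Greenberg [9]. We are not aware of earlier uses of the roll call, or of the ascent and descent.

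Finally, Ghaffari, Lynch and Newport [7] study randomised broadcast in dual graphs against weaker adversaries. Ahmadi et al. [1] do so for interval connected networks.

## Appendix A. Proofs of the combinatorial lemmas

**Proof of Lemma 2.1.** Write $e=e_k$, and choose a prime $\pi$ with $ke\le\pi\le2ke$. Since $\pi^e\ge n$, we can assign to the nodes distinct polynomials $f_v$ of degree less than $e$ over $\mathbb F_\pi$.

The schedule has one tick for each point of $\mathbb F_\pi^2$, and node $v$ transmits at the $\pi$ points $(\alpha,f_v(\alpha))$. Any other node shares at most $e-1$ of these points. So $k-1$ other nodes cannot cover them all. ∎

**Proof of Lemma 2.2.** Start with all nodes of $U$, all $t$ steps, and $Y=\emptyset$. Apply the following operations for as long as possible.

1. If a remaining step is used by exactly one remaining node, delete the step and the node.
2. If a remaining node uses more than $k$ remaining steps, add it to $Y$, and delete it together with those steps.

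Each operation deletes one node and at least one step, so some node $z$ remains at the end. Moreover $|Y|\le t/k$.

No step used by $z$ was deleted by the first operation. Those deleted by the second are covered by $Y$. At most $k$ steps used by $z$ remain, and each is used by another remaining node. Adding one such node for each of these steps to $Y$ gives the required set. ∎

**Proof of Lemma 2.6.** For $k=2,4,\dots,\kappa$, put $\ell_k=kR/8$, and divide time into *$k$-windows* $(i\ell_k,(i+1)\ell_k]$. We have $e_k\le8$ for $k\ge n^{1/8}$, and $e_k\le\lceil\log_2 n\rceil$ always. Therefore

$$\sum_k\frac{\sigma(k)}{\ell_k}\le\frac{32}{R}\sum_kke_k^2\le\frac{32}{R}\left(2n^{1/8}\lceil\log_2n\rceil^2+128\kappa\right)\le1,$$

provided that $c$ is large enough.

The windows are nested. Working upwards from $k=2$, we can thus reserve $\sigma(k)$ ticks in every $k$-window without reserving any tick twice. The nodes informed in a $k$-window run the $k$-selector on the ticks reserved in the next $k$-window.

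Let $t$ be $R$-quiet, and let $v$ be informed at time $t-x$, where $0\le x<\kappa R/2$. Quietness gives $x+1\ge R$. So $2\ell_k\le x<4\ell_k$ for one of our values of $k$.

The $k$-window in which $v$ was informed lies within $(t-5\ell_k,t]$. Hence at most $5\ell_k/R<k$ nodes were informed in it. The next $k$-window ends by time $t$, and $v$ transmits alone in that window. ∎

**Proof of Lemma 3.1.** Choose the values of $h$ independently and uniformly at random.

Fix a set $P$ with $|P|\le K$, a round, and $j$ specified nodes of $P$. Expose the values of the other nodes of $P$ first, and then those of the specified nodes one at a time. Call a specified node *late* if its value has already appeared. Whatever has been exposed before, this has probability at most $1/16$.

If all $j$ nodes clash, each one which is not late shares its value with a distinct late one. So at least $j/2$ are late. This has probability at most $2^j16^{-j/2}=2^{-j}$.

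Now assign to each $v\in P$ an interval of rounds, possibly empty, so that the total length is $5KL$. The rounds are independent, so the probability that every node clashes throughout its interval is at most $2^{-5KL}\le n^{-5K}$. There are at most $n^{4K}$ choices for $P$ and the intervals. Hence there is a function $h$ for which none of these events occurs.

For this $h$ we have $\sum_{v\in P}(w_P(v)-1)<5KL$, since longer intervals could be shortened to total length exactly $5KL$. So the total weight is at most $5KL+K\le B$. ∎

**Lemma A.1.** Let $g\ge2$. A connected graph with at least $g$ nodes can be covered by connected sets of between $g$ and $3g$ nodes, each with a distinguished root, such that the sets are pairwise disjoint once each is deprived of its root.

*Proof.* Take a rooted spanning tree and use induction on its size. If it has at most $3g$ nodes, use the whole tree as one set.

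Otherwise let $v$ be a deepest node whose subtree has at least $g$ nodes. Starting from $\{v\}$, add the subtrees of the children of $v$ one at a time, until at least $g$ nodes have been collected. Each of these subtrees has fewer than $g$ nodes, so the resulting set has fewer than $2g$.

Give this set the root $v$, and delete its other nodes from the tree. What remains is a tree with at least $g$ nodes, to which the induction hypothesis applies. ∎
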